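\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\newcommand{\bc}{\mathcal{B}}
\newcommand{\id}{\mathbf{I}_d}
\newcommand{\dn}{\tfrac{\partial}{\partial\nu}}
\newcommand{\au}{\tilde{u}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[A Short Proof of Sharp Stability Bounds]{A Short Proof of Sharp Wavenumber-explicit Stability Bounds for 2D Helmholtz Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

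\begin{abstract}
Han and Michelle proved sharp wavenumber-explicit stability bounds for the Helmholtz equation on a square with mixed Dirichlet, Neumann, and impedance boundary conditions. We give a short proof of all four of their stability theorems, for every positive wavenumber and with smaller constants. Source terms and vertical boundary data are handled together by one pointwise bound for a 1D Green's function, which follows from the signs of the two terms in a Wronskian. Horizontal boundary data are handled by Parseval's identity and a sum over an arithmetic progression. The proof also removes an $H^2$ assumption and two unnecessary wavenumber-dependent factors.
\end{abstract}

\maketitle

\section{Introduction and Motivations}

Let $k>0$. We study the Helmholtz equation
\begin{equation}\label{helm}
\Delta u+k^2u=-f\quad\text{in }\Omega:=(0,1)^2,\qquad \bc_ju=g_j\quad\text{on }\Gamma_j,\quad j=1,\dots,4,
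\end{equation}
where $\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4$ are the sides $y=0$, $x=1$, $y=1$, $x=0$, in this order. With $\id$ the identity and $\nu$ the outward normal, the boundary operators are
\begin{equation}\label{bc}
\bc_1,\bc_3\in\{\id,\dn\},\qquad \bc_2\in\{\id,\dn,\dn-ik\id\},\qquad \bc_4=\dn-ik\id .
\end{equation}
The problem is to bound $\|\nabla u\|_{0,\Omega}+k\|u\|_{0,\Omega}$ by the data, with the correct power of $k$ in front of each datum.

Bounds that do not grow with $k$ are known for the impedance problem on star-shaped domains \cite{M95,CF06}, and for mixed problems under geometric conditions \cite{H07}. They fail for \eqref{helm}--\eqref{bc}, because a wave that travels almost vertically loses very little energy at $\Gamma_4$. Du, Li, and Sun \cite{DLS15} treated the case of three homogeneous Dirichlet sides. Han and Michelle \cite{HM21} then obtained bounds for all the configurations in \eqref{bc}, together with examples showing their sharpness. For boundary data, they separate variables, compute the norms of each mode in closed form, and estimate the resulting trigonometric and hyperbolic quotients, one boundary configuration and one parameter range at a time. For source terms they give a separate argument based on Rellich's identity.

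Two other works are close to this problem. Wang \cite[Section 2]{W21} uses a Rellich-type identity on cylinders with an impedance condition on the whole lateral wall. This gives the same powers of $k$ for sources and impedance data, with unspecified constants and $k$ bounded away from zero. Melenk, Demkowicz, and Henneking \cite{MDH23} use modes to determine how the stability constant of a waveguide depends on its length at a fixed frequency. We know of no proof other than the one in \cite{HM21} that covers all of \eqref{bc}.

Our proof avoids the closed-form norms. Its main step is the inequality
\begin{equation}\label{key}
k|G(x,t)|\le w(x)w(t),\qquad w(x):=\sqrt{1+k^2x^2},
\end{equation}
for the Green's function $G$ of a single mode. It holds for every mode, every $k>0$, and all three choices of $\bc_2$. Since $w(0)=1$, it explains why $g_4$ costs one power of $k$, whereas $f$ and Neumann data $g_2$ cost two. The gradient is then controlled by an integration by parts. For horizontal data, we observe that the small denominators are distinct terms of one arithmetic progression, so their inverse squares can be summed at once.

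Several ingredients are borrowed. The separation of variables, the lifting, and the rule \eqref{rule} with its gap $\frac18\pi^2$ come from \cite{HM21}. Green's functions are a standard tool for 1D Helmholtz stability; see \cite{IB95}. The use of signs in a Wronskian is familiar from Weyl--Titchmarsh theory; see \cite[Chapter 9]{T14}. No result of these works is assumed in our proofs.

In Section~\ref{sec:main} we state the bounds and check that they contain those of \cite{HM21}. All proofs are in Section~\ref{sec:proofs}.

\section{Main Results on Wavenumber-explicit Stability Bounds}\label{sec:main}

We write $\|\cdot\|_{0,\Omega}$ and $\|\cdot\|_{0,\Gamma_j}$ for $L^2$ norms, and set
\[
K:=\max\{k,1\},\qquad M:=\|w\|_{L^2(0,1)}=\sqrt{1+k^2/3}\le\tfrac{2}{\sqrt3}K .
\]
With a Dirichlet or Neumann condition at each end of $(0,1)$, the operator $-d^2/dt^2$ has one of the orthonormal eigenbases
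\begin{equation}\label{bases}
\begin{gathered}
\{\sqrt2\sin n\pi t\}_{n\ge1},\qquad \{1\}\cup\{\sqrt2\cos n\pi t\}_{n\ge1},\\
\{\sqrt2\sin(n+\tfrac12)\pi t\}_{n\ge0},\qquad \{\sqrt2\cos(n+\tfrac12)\pi t\}_{n\ge0}.
\end{gathered}
\end{equation}
The $n$th function has frequency $\sigma_n=n\pi$ or $\sigma_n=(n+\frac12)\pi$. The derivatives of the functions in a basis are orthogonal and have norms $\sigma_n$. If $g\in L^2(\Gamma_j)$ has coefficients $\wh g(n)$ in the basis under consideration, we put $\|g\|_{\mathcal Z^r(\Gamma_j)}^2:=\sum_n\sigma_n^{2r}|\wh g(n)|^2$, and write $g\in\mathcal Z^r(\Gamma_j)$ when this is finite. On the vertical sides we always use the basis $\{Y_n\}$ determined by $\bc_1,\bc_3$, and we denote its frequencies by $\mu_n$.

Let $\Gamma_D$ and $\Gamma_R$ be the Dirichlet and impedance parts of $\partial\Omega$. A solution of \eqref{helm} is a function $u\in H^1(\Omega)$ that has the prescribed trace on $\Gamma_D$ and satisfies
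\begin{equation}\label{weak}
\int_\Omega(\nabla u\cdot\nabla\overline v-k^2u\overline v)-ik\int_{\Gamma_R}u\overline v=\int_\Omega f\overline v+\sum_{j:\,\bc_j\ne\id}\int_{\Gamma_j}g_j\overline v
\end{equation}
for all $v\in H^1(\Omega)$ that vanish on $\Gamma_D$. Well-posedness will be a by-product of the estimates.

\begin{prop}\label{prop:exist}
Let $g_1=g_3=0$, $f\in L^2(\Omega)$, $g_4\in L^2(\Gamma_4)$, and $g_2\in L^2(\Gamma_2)$, with $g_2\in\mathcal Z^{1/2}(\Gamma_2)$ if $\bc_2=\id$. Then \eqref{helm}--\eqref{bc} has exactly one solution.
\end{prop}

\subsection{Stability bounds for vertical boundary data and source terms}

\begin{theorem}\label{thm:vert}
Let $u$ be the solution in Proposition~\ref{prop:exist}. The following hold for all $k>0$.
\begin{enumerate}
\item If $\bc_2\ne\id$ or $g_2=0$, then
\[
\|\nabla u\|_{0,\Omega}+k\|u\|_{0,\Omega}\le(1+2M)\|g_4\|_{0,\Gamma_4}+\bigl(1+2M\sqrt{1+k^2}\bigr)\|g_2\|_{0,\Gamma_2}+(1+2M^2)\|f\|_{0,\Omega}.
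\]
If $\bc_2=\dn-ik\id$, the coefficient of $\|g_2\|_{0,\Gamma_2}$ can be replaced by $1+2M$.
\item If $\bc_2=\id$, $f=0$, and $g_4=0$, then
\[
\|\nabla u\|_{0,\Omega}+k\|u\|_{0,\Omega}\le(1+2kM)\|g_2\|_{0,\Gamma_2}+\|g_2\|_{\mathcal Z^{1/2}(\Gamma_2)} .
\]
\end{enumerate}
\end{theorem}

The powers of $k$ cannot be lowered. We recall some of the examples of \cite{HM21}, where the other cases can be found.

\begin{example}
Let $z=\pi$ if $\bc_2=\id$ and $z=\frac\pi2$ if $\bc_2=\dn$. Take $k^2=\mu_n^2+z^2$ with $n$ large, and $f=0$. The solution $u=\sin(zx)Y_n(y)$ has $g_2=0$, $\|g_4\|_{0,\Gamma_4}=z$, and $k\|u\|_{0,\Omega}=k/\sqrt2$. The solution $u=(\cos zx-\frac{ik}{z}\sin zx)Y_n(y)$ has $g_4=0$, $\|g_2\|_{0,\Gamma_2}\le\frac\pi2$, $\|g_2\|_{\mathcal Z^{1/2}(\Gamma_2)}\le\frac\pi2\sqrt k$, and $k\|u\|_{0,\Omega}\ge k^2/(\sqrt2z)$.
\end{example}

\subsection{Stability bounds for the lifting of horizontal boundary data}

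By symmetry it is enough to lift $g_1$, that is, to construct $\au$ with
\begin{equation}\label{aux}
\Delta\au+k^2\au=0\ \text{ in }\Omega,\qquad\bc_1\au=g_1\ \text{ on }\Gamma_1,\qquad\bc_3\au=0\ \text{ on }\Gamma_3 .
\end{equation}
We use the construction of \cite{HM21}. Put $d:=\dist(k^2/\pi^2,\Z)\in[0,\frac12]$ and
\begin{equation}\label{rule}
\tilde\mu_n:=\begin{cases}(n+\frac12)\pi,&\text{if $\bc_1=\bc_3$ and $d\le\frac18$, or if $\bc_1\ne\bc_3$ and $\frac18<d<\frac38$},\\ n\pi,&\text{otherwise.}\end{cases}
\end{equation}
On $\Gamma_1$ use either of the two bases in \eqref{bases} with frequencies $\tilde\mu_n$, and call it $\{\tilde X_n\}$. Define
\begin{equation}\label{lift}
\au:=\sum_n\wh{g_1}(n)\tilde X_n(x)\tilde Y_n(y),\qquad
\tilde Y_n''+(k^2-\tilde\mu_n^2)\tilde Y_n=0,\quad\bc_1\tilde Y_n(0)=1,\quad\bc_3\tilde Y_n(1)=0 .
\end{equation}

\begin{theorem}\label{thm:lift}
Let $k>0$ and $g_1\in L^2(\Gamma_1)$, with $g_1\in\mathcal Z^{1/2}(\Gamma_1)$ if $\bc_1=\id$. Then each $\tilde Y_n$ is uniquely determined, and the series \eqref{lift} converges in $H^1(\Omega)$ to a weak solution of \eqref{aux}. Moreover:
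\begin{enumerate}
\item If $\bc_1=\dn$, then $\|\nabla\au\|_{0,\Omega}+k\|\au\|_{0,\Omega}\le\frac65(2k+1)\|g_1\|_{0,\Gamma_1}$.
\item If $\bc_1=\id$, then $\|\nabla\au\|_{0,\Omega}+k\|\au\|_{0,\Omega}\le\bigl(1+\frac{12}5k(k+1)\bigr)\|g_1\|_{0,\Gamma_1}+\|g_1\|_{\mathcal Z^{1/2}(\Gamma_1)}$.
\item If $g_1\in\mathcal Z^{1/2}(\Gamma_1)$ in item (1), or $g_1\in\mathcal Z^{3/2}(\Gamma_1)$ in item (2), then $\au_x\in H^1(\Omega)$. In particular, $\au$ and $\au_x$ have traces in $H^{1/2}(\partial\Omega)$.
\end{enumerate}
\end{theorem}

Subtracting $\au$ from $u$ removes the datum $g_1$ and replaces $g_j$ by $g_j-\bc_j\au$ for $j=2,4$. When the new data satisfy the hypotheses of Proposition~\ref{prop:exist}, the two theorems bound $u$ by superposition.

We end this section by comparing with \cite{HM21}. In each row of the table only one datum is nonzero. The entries multiply its $L^2$ norm, and in the Dirichlet rows the second entry of the pair multiplies its $\mathcal Z^{1/2}$ norm. The second column follows from the theorems above and $M\le2K/\sqrt3$.

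\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
Datum & This paper & Bound in \cite{HM21} & Location in \cite{HM21}\\ \hline
$g_4$, any $\bc_2$ & $3.31K$ & $\sqrt{12}K$ & Theorem 2.2\\
$g_2$, impedance & $3.31K$ & $\sqrt{12}K$ & Theorem 2.4(1)\\
$g_2$, Neumann & $4.27K^2$ & $\sqrt{20}K^2$ & Theorem 2.4(2)\\
$g_2$, Dirichlet & $(3.31K^2,\,1)$ & $\sqrt{14}\,(K^2,\,K^{1/2})$ & Theorem 2.4(3)\\
$f$, $\bc_2=\id$ & $\frac{11}3K^2$ & $\sqrt{30}K^2$ & Theorem 2.6(1)\\
$f$, $\bc_2\ne\id$ & $\frac{11}3K^2$ & $\sqrt{542}\max\{k^2,k^{-1/2}\}$ & Theorem 2.6(2)\\
$g_1$, Neumann (for $\au$) & $3.6K$ & $2\sqrt{717}K$ & Theorem 2.9(1)\\
$g_1$, Dirichlet (for $\au$) & $(5.8K^2,\,1)$ & $2\sqrt{43}\,(K^2,\,K^{1/2})$ & Theorem 2.9(2)
\end{tabular}
\end{center}

In every row our bound is the smaller one for all $k>0$. The factors $K^{1/2}$ and $k^{-1/2}$ have disappeared, and so has the assumption $u\in H^2(\Omega)$ of \cite[Theorem 2.6]{HM21}. There is no conflict with the Dirichlet examples in \cite{HM21}, where the $L^2$ term dominates. Item (3) of Theorem~\ref{thm:lift} gives \cite[Proposition 2.8]{HM21}.

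\section{Proofs of Proposition~\ref{prop:exist} and Theorems~\ref{thm:vert} and~\ref{thm:lift}}\label{sec:proofs}

In this section $\|\cdot\|$ is the norm of $L^2(0,1)$. Fix $\mu\in\{0\}\cup[\frac\pi2,\infty)$, a set that contains every frequency in \eqref{bases}, and put
\[
s:=k^2-\mu^2,\qquad D(X):=\bigl(\|X'\|^2+\mu^2\|X\|^2\bigr)^{1/2}.
\]
The problem for one mode is
\begin{equation}\label{ode}
-X''-sX=F\in L^2(0,1),\qquad\bc_4X(0)=-X'(0)-ikX(0)=\gamma_4,\qquad\bc_2X(1)=\gamma_2 .
\end{equation}
We shall use the fact that each of the three homogeneous boundary conditions gives $\Re(X'\overline X)=0$ at its endpoint. The first lemma bounds $X$, and the second bounds $D(X)$.

\begin{lemma}\label{lem:green}
Problem \eqref{ode} has a unique solution $X\in H^2(0,1)$.
\begin{enumerate}
\item If $\bc_2\ne\id$ or $\gamma_2=0$, then $k\|X\|\le M\bigl(|\gamma_4|+w(1)|\gamma_2|+M\|F\|\bigr)$.
\item If $\bc_2=\id$, $F=0$, and $\gamma_4=0$, then $\|X\|\le M|\gamma_2|$.
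\end{enumerate}
\end{lemma}

\begin{proof}
Let $C(x):=\cos(\sqrt s\,x)$ and $S(x):=\sin(\sqrt s\,x)/\sqrt s$, with $S(x)=x$ if $s=0$. These functions are real for either sign of $s$. Then $\phi:=C-ikS$ solves $\phi''+s\phi=0$ and $\bc_4\phi(0)=0$. Let $\psi\not\equiv0$ solve $\psi''+s\psi=0$ and $\bc_2\psi(1)=0$. The Wronskian $W:=\phi'\psi-\phi\psi'$ is constant, and
\begin{equation}\label{wronskian}
W\,\overline{\phi\psi}=|\psi|^2\,\phi'\overline\phi-|\phi|^2\,\psi'\overline\psi .
\end{equation}
The derivative $(\phi'\overline\phi)'=|\phi'|^2-s|\phi|^2$ is real, and similarly for $\psi$. So the boundary conditions give
\begin{equation}\label{flux}
\Im(\phi'\overline\phi)=-k,\qquad\Im(\psi'\overline\psi)\ge0\qquad\text{on }[0,1].
\end{equation}
In particular, $\phi$ has no zeros. Taking imaginary parts in \eqref{wronskian}, we obtain
\begin{equation}\label{psi}
k|\psi|\le|W||\phi|\qquad\text{on }[0,1].
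\end{equation}
Hence $W\ne0$, and \eqref{ode} is uniquely solvable. Its Green's function is the symmetric kernel with $G(x,t)=\phi(x)\psi(t)/W$ for $x\le t$. We claim that, for $0\le x\le t\le1$,
\begin{equation}\label{claim}
k|G(x,t)|\le w(x)w(t),\qquad|\phi(x)|\le w(x)|\phi(1)|.
\end{equation}

Suppose $s\ge0$. Since $s\le k^2$, $|C|\le1$, and $|S(x)|\le x$, we have
\[
1=C^2+sS^2\le C^2+k^2S^2=|\phi|^2\le w^2 .
\]
Together with \eqref{psi}, this gives \eqref{claim}.

Suppose $s<0$. Now $\phi'\overline\phi$ and $\psi'\overline\psi$ have nondecreasing real parts, which vanish at $0$ and at $1$, respectively. Thus $\Re(\phi'\overline\phi)\ge0\ge\Re(\psi'\overline\psi)$. In particular $|\phi|$ is nondecreasing, which gives the second inequality in \eqref{claim}. By \eqref{flux}, both $|\psi|^2\phi'\overline\phi$ and $-|\phi|^2\psi'\overline\psi$ lie in the closed fourth quadrant. The modulus of their sum is at least the modulus of the first, so \eqref{wronskian} gives $|\phi'\psi|\le|W|$. Also $0\le S(x)\le xC(x)$, because $\tanh r\le r$ for $r\ge0$. Since $\Im\phi'=-kC$, it follows that $k|\phi|\le kwC\le w|\phi'|$. Therefore
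\[
k|\phi(x)\psi(t)|\le k|\phi(t)\psi(t)|\le w(t)|\phi'(t)\psi(t)|\le w(t)|W| .
\]
As $w\ge1$, this completes the proof of \eqref{claim}, and hence of \eqref{key}.

We have $W=\bc_4\psi(0)$, and $W=\psi(1)\bc_2\phi(1)$ when $\bc_2\ne\id$. So in item (1) the solution is
\[
X(x)=\gamma_4G(x,0)+\gamma_2G(x,1)+\int_0^1G(x,t)F(t)\,dt ,
\]
and in item (2) it is $X=\gamma_2\phi/\phi(1)$. Both bounds follow from \eqref{claim}, the Cauchy--Schwarz inequality, and $\|w\|=M$.
\end{proof}

\begin{lemma}\label{lem:grad}
\begin{enumerate}
\item If $X$ solves \eqref{ode}, and $\bc_2\ne\id$ or $\gamma_2=0$, then
\[
D(X)\le k\|X\|+|\gamma_4|+|\gamma_2|+\|F\| .
\]
\item If $X''+sX=0$ and $\Re(X'\overline X)=0$ at one endpoint, and $p$ is the other endpoint, then
\[
D(X)\le k\|X\|+(1+\sqrt\mu)|X(p)| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For nonnegative numbers, $r^2\le\alpha^2+\beta r$ implies $r\le\alpha+\beta$. Put $N:=k\|X\|$. Multiplying $-X''-sX=F$ by $\overline X$ and integrating by parts gives
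\begin{equation}\label{energy}
D(X)^2=N^2+\Re\Bigl(\int_0^1F\overline X+\bigl[X'\overline X\bigr]_0^1\Bigr).
\end{equation}

(1) Let $\delta:=|\gamma_4|+|\gamma_2|+\|F\|$. By \eqref{energy}, $D(X)^2\le N^2+\delta\max|X|$. If $\mu\ge\frac\pi2$, then $\mu^2>2$ and
\[
\max|X|^2\le\|X\|^2+2\|X\|\|X'\|\le\|X'\|^2+2\|X\|^2\le D(X)^2 ,
\]
so $D(X)\le N+\delta$. If $\mu=0$, the function $e^{-ikx}(X'+ikX)$ has initial value $-\gamma_4$ and derivative $-e^{-ikx}F$. Hence $|X'+ikX|\le\delta$, and again $D(X)=\|X'\|\le N+\delta$.

(2) Let $a:=|X(p)|$ and $b:=|X'(p)|$. By \eqref{energy}, $D(X)^2\le N^2+ab$. The function $|X'|^2+s|X|^2$ is constant, so its value at $p$ equals its integral. Since $-\mu^2\le s\le k^2$,
\[
b^2=\|X'\|^2+s\|X\|^2-sa^2\le D(X)^2+N^2+\mu^2a^2\le2N^2+\mu^2a^2+ab .
\]
Thus $b\le2N+\mu a+a$, and $D(X)^2\le(N+a)^2+\mu a^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist} and Theorem~\ref{thm:vert}]
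Let $f_n(x):=\int_0^1f(x,y)Y_n(y)\,dy$. Let $u_n$ solve \eqref{ode} with $\mu=\mu_n$, $F=f_n$, and $\gamma_j=\wh{g_j}(n)$. If $u$ solves \eqref{helm}, then taking $v=V(x)Y_n(y)$ in \eqref{weak} shows that $\int_0^1u(\cdot,y)Y_n(y)\,dy$ is a weak, hence $H^2$, solution of this same 1D problem. It therefore equals $u_n$, which proves uniqueness.

Conversely, each partial sum of $u:=\sum_nu_n(x)Y_n(y)$ solves \eqref{helm} with the correspondingly truncated data. By orthogonality,
\begin{equation}\label{parseval}
\|u\|_{0,\Omega}^2=\sum_n\|u_n\|^2,\qquad\|\nabla u\|_{0,\Omega}^2=\sum_nD(u_n)^2 ,
\end{equation}
where $D(u_n)$ is formed with $\mu=\mu_n$. By linearity we may assume that we are in item (1) or item (2) of the theorem. Apply the same item of Lemmas~\ref{lem:green} and~\ref{lem:grad} to each $u_n$, and use the triangle inequality in $\ell^2$. In item (1) this gives
\begin{align*}
k\|u\|_{0,\Omega}&\le M\bigl(\|g_4\|_{0,\Gamma_4}+\sqrt{1+k^2}\,\|g_2\|_{0,\Gamma_2}+M\|f\|_{0,\Omega}\bigr),\\
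\|\nabla u\|_{0,\Omega}&\le k\|u\|_{0,\Omega}+\|g_4\|_{0,\Gamma_4}+\|g_2\|_{0,\Gamma_2}+\|f\|_{0,\Omega},
\end{align*}
and in item (2) it gives
\[
\|u\|_{0,\Omega}\le M\|g_2\|_{0,\Gamma_2},\qquad\|\nabla u\|_{0,\Omega}\le k\|u\|_{0,\Omega}+\|g_2\|_{0,\Gamma_2}+\|g_2\|_{\mathcal Z^{1/2}(\Gamma_2)} .
\]
So the sums in \eqref{parseval} are finite, the series converges in $H^1(\Omega)$, and its limit solves \eqref{helm} and satisfies the stated bounds. Finally, if $\bc_2=\dn-ik\id$, the reflection $x\mapsto1-x$ exchanges $g_2$ and $g_4$. The part of $u$ generated by $g_2$ therefore obeys the bound for $g_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Fix $n$, take $\mu=\tilde\mu_n$, and put $\rho_m:=(\mu_m^2+\tilde\mu_n^2)^{1/2}$. The numbers $\rho_m^2/\pi^2$ are distinct elements of $\theta+\Z$, where by \eqref{rule}
\[
\bc_1=\bc_3:\quad\theta=\begin{cases}\frac14,&d\le\frac18,\\0,&\text{otherwise},\end{cases}\qquad\qquad
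\bc_1\ne\bc_3:\quad\theta=\begin{cases}\frac12,&\frac18<d<\frac38,\\\frac14,&\text{otherwise}.\end{cases}
\]
So the numbers $(\rho_m^2-k^2)/\pi^2$ are distinct elements of $\tau+\Z$, where $\tau:=\theta-k^2/\pi^2$ satisfies $\dist(\tau,\Z)\ge|\theta-d|\ge\frac18$. In particular, $s=k^2-\tilde\mu_n^2$ is not one of the eigenvalues $\mu_m^2$, so $\tilde Y_n$ exists and is unique. Euler's formula $\sum_{j\in\Z}(j+\tau)^{-2}=\pi^2/\sin^2(\pi\tau)$ gives
\begin{equation}\label{A}
A:=\Bigl(\sum_m\frac{2}{(\rho_m^2-k^2)^2}\Bigr)^{1/2}\le\frac{\sqrt2}{\pi\sin(\pi/8)}<\frac65 .
\end{equation}
Next, $\rho_m\le k+|\rho_m-k|$ implies $\rho_m/|\rho_m^2-k^2|\le k/|\rho_m^2-k^2|+1/\rho_m$ when $\rho_m\ne0$. We have $\rho_m\ge m\pi$, and $\rho_0$, if it occurs, is zero or at least $\frac\pi2$. Hence $\sum_{\rho_m\ne0}2\rho_m^{-2}\le\frac8{\pi^2}+\frac13<(\frac65)^2$, and
\begin{equation}\label{B}
B:=\Bigl(\sum_m\frac{2\rho_m^2}{(\rho_m^2-k^2)^2}\Bigr)^{1/2}\le kA+\frac65\le\frac65(k+1).
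\end{equation}

Let $c_m:=\int_0^1\tilde Y_nY_m$. Integrating by parts twice, we find
\[
(\rho_m^2-k^2)c_m=\bigl[\tilde Y_n'Y_m-\tilde Y_nY_m'\bigr]_0^1=\begin{cases}Y_m(0),&\bc_1=\dn,\\Y_m'(0),&\bc_1=\id .\end{cases}
\]
Here $|Y_m(0)|\le\sqrt2$ and $|Y_m'(0)|\le\sqrt2\rho_m$.

If $\bc_1=\dn$, then $\tilde Y_n$ vanishes at any Dirichlet endpoint, so Parseval's identity applies to its derivative as well: $\|\tilde Y_n'\|^2=\sum_m\mu_m^2c_m^2$. Thus
\begin{equation}\label{neu}
\|\tilde Y_n\|\le A,\qquad D(\tilde Y_n)=\Bigl(\sum_m\rho_m^2c_m^2\Bigr)^{1/2}\le B .
\end{equation}
If $\bc_1=\id$, then Parseval's identity and item (2) of Lemma~\ref{lem:grad} give
\begin{equation}\label{dir}
\|\tilde Y_n\|\le B,\qquad D(\tilde Y_n)\le kB+1+\sqrt{\tilde\mu_n}.
\end{equation}
As in \eqref{parseval}, $\|\au\|_{0,\Omega}^2=\sum_n|\wh{g_1}(n)|^2\|\tilde Y_n\|^2$ and $\|\nabla\au\|_{0,\Omega}^2=\sum_n|\wh{g_1}(n)|^2D(\tilde Y_n)^2$. So \eqref{A}--\eqref{dir} prove convergence in $H^1(\Omega)$ and items (1) and (2). The partial sums solve \eqref{aux} with truncated data, so the limit solves \eqref{aux}.

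For item (3), orthogonality gives $\|\nabla\au_x\|_{0,\Omega}^2=\sum_n|\wh{g_1}(n)|^2\tilde\mu_n^2D(\tilde Y_n)^2$. If $\bc_1=\id$, then $D(\tilde Y_n)^2=O(\tilde\mu_n)$ as $n\to\infty$, by \eqref{dir}. If $\bc_1=\dn$ and $\tilde\mu_n\ge2k$, then $\rho_m^2-k^2\ge\frac34\rho_m^2$, so \eqref{neu} gives $D(\tilde Y_n)^2\le4\sum_m(\mu_m^2+\tilde\mu_n^2)^{-1}=O(1/\tilde\mu_n)$. In both cases the sum is finite under the stated hypothesis on $g_1$.
\end{proof}

\end{document}
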